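\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist{nolistsep}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\st}{\mathord{\downarrow}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\refl}{\mathsf{L}}

\title{Non-Geometric Cartesian Monads on Toposes}
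\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite-limit-preserving monad on a topos need not be induced by any geometric morphism, although by a theorem of Johnstone it always is when the topos is Boolean.
We attach to each weak Lawvere--Tierney topology $j$ a monad of sequences that ``converge up to $j$'', and prove that it is geometric exactly when $j$ is idempotent and preserves unions of increasing sequences.
This gives counterexamples on the Sierpi\'nski topos, on the effective topos, and on the sheaves on any non-Boolean locale.
It also gives a converse to Johnstone's theorem: a topos with a natural numbers object is Boolean if and only if all such monads on all its slices are geometric.
Finally, we show that any monad preserving countable limits is a localization of a geometric one (using Shulman's co-dextrification), but that even a monad preserving all limits need not embed in a geometric one.
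\end{abstract}

\section{Introduction}

A \emph{geometric morphism} of toposes $f:\F\to\E$ induces a comonad $f^*f_*$ on $\F$ and a monad $f_*f^*$ on $\E$.
Both are \emph{cartesian}, by which we mean that they preserve finite limits.
For comonads the converse is one of the first theorems of topos theory: the coalgebras for a cartesian comonad form a topos, so every such comonad comes from a geometric morphism.
The algebras for a cartesian monad rarely form a topos.
But some other topos might serve, so let us call a monad \textbf{geometric} if it is isomorphic to $f_*f^*$ for some $f$.
Is every cartesian monad on a topos geometric?

This problem was studied by Johnstone~\cite{ptj:cart}, who proved that the answer is yes for Boolean toposes.
Over $\Set$ one can take $\F$ to be the sheaves on a strongly zero-dimensional locale; see also~\cite{ptj:collapsed,garner}.
As far as we know, the general case has remained open since.
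It has some bearing on modal type theory, where a decomposition through a geometric morphism allows a monad to be internalized without infinite limits~\cite[\S6]{shulman}.

We will show that the answer is no, already for the Sierpi\'nski topos.
In fact, Johnstone's hypothesis cannot be weakened to any condition that is inherited by slices, for toposes with a natural numbers object.
Among localic toposes, and more generally locally decidable ones, it cannot be weakened at all (Theorem~\ref{thm:converse}).

Our first counterexample can be described in terms of the \emph{co-dextrification} of~\cite{shulman}, which supplies a functor $\Phi$ with a left adjoint by equipping each object with a \emph{specified value} of that adjoint.
For a single functor this is a comma category.
Its objects consist of an underlying object $\Gamma^1$, a specified value $\Gamma^\mu$, and a map $\Gamma^1\to\Phi(\Gamma^\mu)$.
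It appears here in two ways.

First, let $\Phi:\Set/\NN\to\Set$ send a family of sets to its set of germs of sections at infinity.
Then the co-dextrification is the topos of sheaves on $\NN\cup\{\infty\}$.
The monad it induces on $\Set$ sends $X$ to the set of convergent (that is, eventually constant) sequences in $X$.
Its multiplication takes diagonals.

Second, we can use a co-dextrification as the \emph{base}.
If $\Phi$ is the identity of $\Set$, we get the Sierpi\'nski topos, whose objects are functions $A^1\to A^\mu$.
Since $A^\mu$ is specified rather than computed from $A^1$, we are free to impose conditions through it that we do not impose on it.
We define
\begin{equation}\label{eq:sierp}
  (TA)^1=\{\text{sequences in $A^1$ whose image in $A^\mu$ converges}\},
  \qquad (TA)^\mu=(A^\mu)^{\NN}.
\end{equation}
Taking diagonals still makes this a cartesian monad.

To see why it should not be geometric, suppose it were induced by a topos $\F$.
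The indicator sequences of the natural numbers would give disjoint complemented opens $W_0,W_1,\dots$ of $\F$.
These cannot cover $\F$, since $(0,1,2,\dots)$ does not belong to $(T\NN)^1$; so $\F$ has a part ``at infinity''.
This part cannot meet the fiber over the open point, where $T$ imposes no condition.
Nor can it meet the fiber over the closed point, which is described by objects with $A^\mu=1$, on which $T$ again imposes no condition.
Thus the point at infinity has nowhere to lie.

In general, the place where this point ought to lie is described by an operator $j:\Omega\to\Omega$ that has all the properties of a Lawvere--Tierney topology except perhaps idempotence.
Any such $j$ determines a cartesian monad $T_j$.
Our main result (Theorem~\ref{thm:main}) says exactly when $T_j$ is geometric, and when it is, it is induced by a co-dextrification.

The monads $T_j$ are all submonads of a geometric monad, and they do not usually preserve infinite limits.
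One might hope that either embeddability, or geometricity under stronger continuity hypotheses, holds in general.
In \S\ref{sec:adjoints} we refute both hopes with a single example of a different kind.
There we also use the general co-dextrification to prove a positive result: a monad that preserves countable limits becomes geometric after enlarging the topos.

\section{Co-dextrification and transposition}

By a topos we mean an elementary topos, and we put no size restrictions on geometric morphisms.
We reason freely in the internal logic; our reference for standard facts is~\cite{elephant}.

\begin{definition}
  The \textbf{co-dextrification} of a cartesian functor $\Phi:\U\to\Z$ between toposes is the comma category $\widehat\Phi=(\Z\downarrow\Phi)$.
  We write its objects as $\Gamma=(\Gamma^1,\Gamma^\mu,\Gamma^1\to\Phi\Gamma^\mu)$, and call $\Gamma^\mu\in\U$ the \textbf{specified value}.
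\end{definition}

As a category this is the Artin gluing of $\Phi$, which is a topos~\cite{wraith}.
The functor $\Gamma\mapsto\Gamma^\mu$ is cartesian and left adjoint to $Y\mapsto(\Phi Y,Y,1_{\Phi Y})$.
It exhibits $\U$ as the open subtopos determined by the subterminal object $(0,1)$.
Conversely, any subterminal object of a topos arises in this way~\cite[A4.5]{elephant}.

In \S\ref{sec:adjoints} we will need the general construction, in which comma categories are replaced by oplax limits.

\begin{theorem}[{Shulman~\cite[\S4]{shulman}}]\label{thm:codex}
  Let $\kappa$ be an infinite regular cardinal and $\mathcal L$ a $\kappa$-small 2-category.
  Let $\C:\mathcal L\to\mathcal{C}at$ be a pseudofunctor whose values are toposes with $\kappa$-small limits and functors preserving them.
  Then there are a pseudofunctor $\widehat\C:\mathcal L\to\mathcal{C}at$ and a pseudonatural transformation $\refl:\widehat\C\to\C$ such that:
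  \begin{enumerate}
  \item Each $\widehat\C_p$ is a topos.
  \item Each functor $\widehat\C_\mu$ has a cartesian left adjoint.
  \item Each component of $\refl$ is cartesian and has a fully faithful right adjoint.
  \end{enumerate}
\end{theorem}

Our first family of counterexamples will fail a condition that is weaker than being geometric.

\begin{definition}
  A \textbf{realization} of a monad $T$ on $\E$ is a geometric morphism $f:\F\to\E$ with a natural isomorphism $T\cong f_*f^*$ that commutes with the units.
\end{definition}

Given a realization, maps $x:J\to TX$ correspond bijectively to their \textbf{transposes} $\tilde x:f^*J\to f^*X$.
This correspondence is natural in $J$ and $X$, and hence respects pairing.
The transpose of $\eta\circ u$ is $f^*u$.

When reasoning in $\F$, we omit $f^*$ from the names of maps and subobjects that come from $\E$.
This is harmless for formulas built from $=$, $\wedge$, $\vee$ and $\exists$, since $f^*$ preserves these.

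For any object $S$, the functor $(-)^S$ is a monad, with constant functions as unit and diagonals as multiplication.

\begin{lemma}\label{lem:transfer}
  Let $T$ be a cartesian submonad of $(-)^S$ equipped with a realization.
  Let $x:J\to TX$, and let $P$ and $P'$ be subobjects of $J\times X$.
  \begin{enumerate}
  \item $P(y,x(y)_s)$ holds for all $y\in J$ and $s\in S$ if and only if $P(y,\tilde x(y))$ holds for all $y\in f^*J$.
  \item If $P(y,x(y)_s)\to P'(y,x(y)_s)$ holds in $\E$, then $P(y,\tilde x(y))\to P'(y,\tilde x(y))$ holds in $\F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The subobject $P$ is an equalizer, which is preserved by both $T$ and $(-)^S$.
  So an element of $T(J\times X)$ lies in $TP$ just when all its values lie in $P$.
  Thus the first condition in (i) says that $(\eta,x):J\to T(J\times X)$ factors through $TP$.
  By naturality, this happens if and only if its transpose $(1,\tilde x)$ factors through $f^*P$.

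  For (ii), apply (i) to the Heyting implication $P\Rightarrow P'$, and note that $f^*(P\Rightarrow P')\cap f^*P\le f^*P'$.
\end{proof}

\section{Monads of convergent sequences}\label{sec:conv}

\begin{definition}
  A \textbf{weak topology} on a topos is a map $j:\Omega\to\Omega$ with $j\top=\top$ and $j(p\wedge q)=jp\wedge jq$.
  It is a \textbf{topology} if also $jj=j$.
\end{definition}

Weak topologies are studied in~\cite{hm,km:weak,km:action}, where preservation of meets is treated as an additional condition.
Any weak topology is monotone and satisfies $p\to jp$.
The \textbf{$j$-closure} of a subobject $q$ of $J$ is $\{y\in J\mid j(q(y))\}$.
We say $q$ is \textbf{$j$-closed} if this equals $q$, and \textbf{$j$-dense} if it equals $J$.

\begin{assumption}
  In \S\ref{sec:conv} and \S\ref{sec:infinity}, $\E$ is a topos with a natural numbers object $N$, and $j$ is a weak topology on $\E$.
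\end{assumption}

\begin{definition}
  We say $j$ is \textbf{continuous} if, internally, $j(\exists n.\,q_n)\to\exists n.\,j(q_n)$ for every increasing sequence $q\in\Omega^N$.
\end{definition}

For $\alpha\in X^N$, write $\alpha\st n$ for the formula $\forall m\ge n.\ \alpha_m=\alpha_n$.
Note that $\alpha\st n$ implies $\alpha\st n'$ whenever $n\le n'$.
There are two ways to say that $\alpha$ converges up to $j$, giving two subobjects of $X^N$:
\[
  \overline T_jX=\{\alpha\mid j(\exists n.\ \alpha\st n)\}
  \qquad\text{and}\qquad
  T_jX=\{\alpha\mid \exists n.\ j(\alpha\st n)\}.
\]
We always have $T_jX\le\overline T_jX$, and the two are equal if $j$ is continuous.
The first is the one that arises from a co-dextrification.

\begin{lemma}\label{lem:germ}
  If $j$ is a topology, then $\overline T_j$ is a submonad of $(-)^N$, and it is geometric.
\end{lemma}
\begin{proof}
  Define the germ functor $\gamma:\E/N\to\E$ by the internal colimit
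  \[\gamma(Y)=\operatorname*{colim}_{n\in N}\ \prod_{m\ge n}Y_m.\]
  This colimit is filtered, so $\gamma$ is cartesian~\cite[B2.6]{elephant}.
  Let $i:\E_j\to\E$ be the inclusion of the $j$-sheaves, with left adjoint $a$.
  Let $\F$ be the co-dextrification of $\Phi=a\gamma:\E/N\to\E_j$.

  Taking the germ of a constant sequence gives a natural monomorphism $c_X:X\to\gamma(N^*X)$.
  We define
  \[
    f^*X=(aX,\;N^*X,\;a(c_X))
    \qquad\text{and}\qquad
    f_*\Gamma=\textstyle\prod_N\Gamma^\mu\times_{i\Phi\Gamma^\mu}i\Gamma^1,
  \]
  where the pullback uses the composite $\prod_N\Gamma^\mu\to\gamma\Gamma^\mu\to ia\gamma\Gamma^\mu$.
  A map $f^*X\to\Gamma$ amounts to maps $X\to i\Gamma^1$ and $X\to\prod_N\Gamma^\mu$ that agree in $i\Phi\Gamma^\mu$.
  Hence $f^*\dashv f_*$, and $f^*$ is cartesian because both its components are.

  Now $f_*f^*X$ is the pullback of $ia(c_X)$ along $X^N\to\gamma(N^*X)\to ia\gamma(N^*X)$.
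  Its pullback along the second of these maps is the $j$-closure of $c_X$.
  The pullback of $c_X$ along the first is $\{\alpha\mid\exists n.\ \alpha\st n\}$, and closure commutes with pullback.
  So the projection $f_*f^*X\to X^N$ is a monomorphism with image $\overline T_jX$.
  This projection is the map of monads induced by the open inclusion $\E/N\to\F$, which lies over $\E$.
\end{proof}

If $j$ is not idempotent, this construction is unavailable.
But moving the quantifier outside of $j$ lets us keep the monad.

\begin{lemma}\label{lem:monad}
  For any weak topology $j$, the objects $T_jX$ form a cartesian submonad of $(-)^N$.
\end{lemma}
\begin{proof}
  For $u:X\to Y$, the formula $\alpha\st n$ implies $(u\circ\alpha)\st n$, and conversely if $u$ is monic.
  Thus $T_j$ is a subfunctor and preserves equalizers.
  It evidently preserves the terminal object.
  If $j(\alpha\st n)$ and $j(\alpha'\st n')$, then $j((\alpha,\alpha')\st\max(n,n'))$ since $j$ preserves meets, so $T_j$ preserves binary products.

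  Constant sequences lie in $T_jX$, so it remains to consider diagonals.
  Given $\beta\in T_jT_jX$, choose $n_0$ with $j(\beta\st n_0)$.
  Since $\beta_{n_0}\in T_jX$, we can then choose $n_1$ with $j(\beta_{n_0}\st n_1)$.
  Let $n=\max(n_0,n_1)$ and $\alpha_m=(\beta_m)_m$.
  If $\beta\st n_0$ and $\beta_{n_0}\st n_1$, then for $m\ge n$ we have
  $\alpha_m=(\beta_{n_0})_m=(\beta_{n_0})_{n_1}$, and so $\alpha\st n$.
  Applying $j$ to this implication gives $j(\alpha\st n)$.
\end{proof}

\section{Recovering the point at infinity}\label{sec:infinity}

We now show that any realization of $T_j$ contains a copy of $N$ whose complement lies over every $j$-dense subobject.
Until Theorem~\ref{thm:main}, fix a realization $f:\F\to\E$ of $T=T_j$.

Define $d:N\to T2$ by $d(n)_m=1$ if $m=n$ and $d(n)_m=0$ otherwise.
This lands in $T2$ because $d(n)\st(n+1)$.
Its transpose is a map $\tilde d:f^*N\to 2$.
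In $\F$, we write $W(n)$ for the formula $\tilde d(n)=1$.
For $x:J\to X^N$, we write $\ev_x:J\times N\to X$ for the map $(y,n)\mapsto x(y)_n$.

\begin{lemma}\label{lem:finite}
  \leavevmode
  \begin{enumerate}
  \item In $\F$, if $W(n)$ and $W(n')$, then $n=n'$.
  \item For any $x:J\to TX$, we have $W(n)\to(\tilde x(y)=\ev_x(y,n))$ in $\F$.
  \item If $P\le J\times N$ and $W(n)\to P(y,n)$ holds in $\F$, then $P=J\times N$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In $\E$, if $d(n)_m=1$ and $d(n')_m=1$ then $n=n'$.
  So (i) follows from Lemma~\ref{lem:transfer}(ii), applied to $(n,n')\mapsto(d(n),d(n'))$.
  Similarly, if $d(n)_m=1$ then $x(y)_m=\ev_x(y,n)$.
  So (ii) follows from the same lemma, applied to $(y,n)\mapsto(d(n),x(y))$.

  The hypothesis of (iii) says that $\tilde d(n)=0\vee P(y,n)$ holds in $\F$.
  By Lemma~\ref{lem:transfer}(i), we have $d(n)_m=0\vee P(y,n)$ in $\E$ for all $y$, $n$ and $m$.
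  Now take $m=n$.
\end{proof}

\begin{lemma}\label{lem:infinite}
  If $q\le J$ is $j$-dense, then in $\F$ we have $(\exists n.\,W(n))\vee q(y)$ for all $y\in f^*J$.
\end{lemma}
\begin{proof}
  Let $X$ be the quotient of $J\times N$ in which $[y,n]=[y',n']$ if and only if $y=y'\wedge(n=n'\vee q(y))$.
  Put $x(y)_m=[y,m]$.
  Then $q(y)$ implies $x(y)\st0$, so by density $j(x(y)\st 0)$, and we have a map $x:J\to TX$.
  In $\E$ we have
  \[ x(y)_m=[y',n]\;\to\;\big(d(n)_m=1\vee q(y)\big). \]
  Apply Lemma~\ref{lem:transfer}(ii) to $(y,y',n)\mapsto(x(y),d(n))$.
  It shows that in $\F$, if $\tilde x(y)=[y',n]$ then $W(n)\vee q(y)$.
  But $f^*$ preserves epimorphisms, so every element of $f^*X$ is of the form $[y',n]$.
\end{proof}

\begin{lemma}\label{lem:closed}
  For every $X$, the subobject $TX\le X^N$ is $j$-closed.
\end{lemma}
\begin{proof}
  Write $q=TX$, and let $J\le X^N$ be its $j$-closure, so that $q$ is $j$-dense in $J$.
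  Let $\ev:J\times N\to X$ be evaluation, and let $x:q\to TX$ be the identity.

  By Lemma~\ref{lem:infinite}, $f^*J$ is the union of the two subobjects $\{y\mid\exists n.\,W(n)\}$ and $f^*q$.
  On the first, define $s(y)=\ev(y,n)$, where $n$ satisfies $W(n)$; this $n$ is unique by Lemma~\ref{lem:finite}(i).
  On the second, define $s(y)=\tilde x(y)$.
  The two definitions agree on the intersection by Lemma~\ref{lem:finite}(ii).
  So we obtain a map $s:f^*J\to f^*X$, which is the transpose of some $z:J\to TX$.

  By Lemma~\ref{lem:finite}(ii) again, $W(n)$ implies $\ev_z(y,n)=s(y)=\ev(y,n)$.
  Applying Lemma~\ref{lem:finite}(iii) to the equalizer of $\ev_z$ and $\ev$, we find that these maps are equal.
  That is, the inclusion $J\to X^N$ factors through $TX$.
\end{proof}

\begin{theorem}\label{thm:main}
  For a weak topology $j$ on a topos with a natural numbers object, the following are equivalent.
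  \begin{enumerate}
  \item The cartesian monad $T_j$ is geometric.
  \item $T_j$ has a realization.
  \item $T_jX$ is $j$-closed in $X^N$ for every $X$.
  \item $j$ is a continuous topology.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:closed}.
  If (iv) holds then $T_j=\overline T_j$, so (i) follows from Lemma~\ref{lem:germ}.

  Assume (iii), and let $J\le\Omega^N$ be the object of increasing sequences.
  Define a relation on $J\times N$ by
  \[ (q,n)\sim(q',n')\iff q=q'\wedge\big(n=n'\vee q_{\min(n,n')}\big). \]
  This is reflexive and symmetric.
  It is also transitive: if $q_{\min(n,n')}$ and $q_{\min(n',n'')}$ hold, then so do $q_n$ and $q_{n''}$, and hence $q_{\min(n,n'')}$.

  Let $X$ be the quotient, and for $q\in J$ let $\alpha_m=[q,m]$.
  Then $\alpha\st n$ is equivalent to $q_n$ (for one direction, consider $m=n+1$).
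  So (iii), applied to $\alpha$, says that
  \[ j(\exists n.\ jq_n)\;\to\;\exists n.\ jq_n. \]
  When $q$ is constant, this says that $j$ is idempotent.
  In general, since $q_n\to jq_n$, it implies that $j$ is continuous.
\end{proof}

\section{Toposes with non-geometric monads}

To apply Theorem~\ref{thm:main} we need weak topologies that are not topologies, and a co-dextrification $\widehat\Phi$ comes with a canonical candidate.
Given a subobject $\Gamma\le\Delta$, we form a larger one as follows.
Its underlying object is the preimage of $\Phi\Gamma^\mu$ under $\Delta^1\to\Phi\Delta^\mu$, and its specified value is all of $\Delta^\mu$.
In terms of the subterminal object $U=(0,1)$, this is the closure for the operator
\[ j_U(q)=U\vee(U\to q). \]
This formula makes sense for any subterminal object of any topos, and defines a weak topology by distributivity.
(It is a one-step version of the ``later'' operator of guarded recursion~\cite{bmss}.)

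\begin{corollary}\label{cor:subterminal}
  If $U$ is a subterminal object without a complement, in a topos with a natural numbers object, then the cartesian monad $T_{j_U}$ has no realization.
  In particular, the monad~\eqref{eq:sierp} on the Sierpi\'nski topos is cartesian but not geometric.
\end{corollary}
\begin{proof}
  We have $j_U\bot=U\vee\neg U$, whereas $j_Uj_U\bot=\top$.
  So $j_U$ is not idempotent, and Theorem~\ref{thm:main} applies.

  In the Sierpi\'nski topos, $A^N$ is computed componentwise.
  The formula $j_U(\alpha\st n)$ always holds for $\alpha\in(A^\mu)^\NN$, and it holds for $\alpha\in(A^1)^\NN$ just when the image of $\alpha$ in $A^\mu$ is constant from $n$ on.
  So $T_{j_U}$ is the monad~\eqref{eq:sierp}.
\end{proof}

A non-Boolean topos may have no such subterminal object, but some slice of it always does.
We can bring the resulting monad back down when the slice is over a decidable object.

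\begin{lemma}\label{lem:decidable}
  Let $I$ be an object with decidable equality in a topos $\E$ with a natural numbers object, and let $j$ be a weak topology on $\E/I$.
  If the cartesian monad $T=\prod_I\circ\, T_j\circ I^*$ on $\E$ has a realization, then so does $T_j$.
\end{lemma}
\begin{proof}
  Note that $T$ is a submonad of $(-)^{I\times N}$, so Lemma~\ref{lem:transfer} applies to a realization $f:\F\to\E$ of it.
  The projection $\pi:I\times N\to I$ is a global element of $TI$, so it has a transpose $\iota:1\to f^*I$.
  This determines a geometric morphism $g:\F\to\E/I$ with $g^*J=\{y\in f^*J\mid\kappa y=\iota\}$, where we write $\kappa$ for the structure map of any object over $I$.

  Given $x:J\to T_jX$ in $\E/I$, define $x^+:J\to T(X+1)$ in $\E$ by
  \[ x^+(y)_{i,m}=\begin{cases}x(y)_m&\text{if }i=\kappa y,\\ \ast&\text{otherwise.}\end{cases} \]
  Let $P(y,i,u)$ be the formula
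  \[(i=\kappa y\wedge u\in X\wedge\kappa u=i)\vee(i\ne\kappa y\wedge u=\ast).\]
  Then $x\mapsto x^+$ is a bijection onto the set of maps $z:J\to T(X+1)$ such that $P(y,i,z(y)_{i,m})$ for all $y$, $i$ and $m$.
  By Lemma~\ref{lem:transfer}(i) applied to $(\pi,z)$, these are exactly the $z$ such that $P(y,\iota,\tilde z(y))$ holds in $\F$.

  This last condition says that $\tilde z$ maps the complemented subobject $g^*J\le f^*J$ into $g^*X$, and maps its complement to $\ast$.
  Hence restricting $\tilde z$ gives a bijection
  \[(\E/I)(J,T_jX)\cong\F(g^*J,g^*X),\]
  which is natural in $J$ and $X$.
  Finally, if $x=\eta\circ u$, then $i=\kappa y$ implies $x^+(y)_{i,m}=u(y)$.
  So by Lemma~\ref{lem:transfer}(ii), the bijection takes $\eta\circ u$ to $g^*u$.
\end{proof}

A topos is \textbf{locally decidable} if every object is a quotient of one with decidable equality.
The sheaves on any locale form an example, since coproducts of subterminal objects are decidable.

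\begin{theorem}\label{thm:converse}
  Let $\E$ be a topos with a natural numbers object.
  \begin{enumerate}
  \item $\E$ is Boolean if and only if every cartesian monad on every slice of $\E$ is geometric.
  \item If $\E$ is locally decidable, then it is Boolean if and only if every cartesian monad on $\E$ is geometric.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Slices of a Boolean topos are Boolean.
  So both ``only if'' statements follow from Johnstone's theorem~\cite{ptj:cart} that every cartesian monad on a Boolean topos is geometric.

  If $\E$ is not Boolean, there is a subobject $U\le I$ without a complement.
  Applying Corollary~\ref{cor:subterminal} in $\E/I$ proves (i).

  For (ii), the formula $U\vee\neg U$ is stable under pullback, so the pullback of $U$ along an epimorphism still has no complement.
  Thus we may assume $I$ is decidable.
  Then $\prod_I\circ\,T_{j_U}\circ I^*$ is a cartesian monad on $\E$, and it is not geometric by Corollary~\ref{cor:subterminal} and Lemma~\ref{lem:decidable}.
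\end{proof}

Theorem~\ref{thm:main} also applies directly to many toposes that have only two truth values.

\begin{example}
  Let $\mathcal B$ be a two-sided ideal of morphisms in a small category $\mathcal C$.
  For a sieve $R$, let $jR$ consist of those $g$ such that $gk\in R$ for all $k\in\mathcal B$ composable with $g$.
  This defines a weak topology on the presheaves on $\mathcal C$ (compare~\cite{kl,km:action}).

  Suppose some element of $\mathcal B$, with codomain $c$, is not a composite of two elements of $\mathcal B$.
  Let $R$ be the sieve on $c$ consisting of all such composites.
  Then $1_c$ belongs to $jjR$ but not to $jR$, so $T_j$ is not geometric.
  For instance, this applies to the actions of the three-element monoid $\{1,t,0\}$ with $t^2=0$, taking $\mathcal B=\{t,0\}$.
\end{example}

\begin{example}
  The topology $\neg\neg$ is idempotent, but it is often not continuous.
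  Given $b\in2^N$, let $q_n$ be the formula $(\exists m.\ b_m=1)\to(\exists m\le n.\ b_m=1)$.
  This is an increasing sequence, and $\neg\neg\exists n.\,q_n$.
  If $\neg\neg q_n$ for some $n$, then by inspecting $b_0,\dots,b_n$ we can decide whether $\exists m.\ b_m=1$.

  Thus, if $T_{\neg\neg}$ is geometric, the limited principle of omniscience holds.
  In particular, $T_{\neg\neg}$ is not geometric on the effective topos~\cite{hyland}, where that principle would solve the halting problem.
\end{example}

\begin{remark}
  One might try to realize a cartesian monad using sheaves on its category of algebras, and it is stated in passing in~\cite[\S6]{shulman} that this category is locally cartesian closed.
  It is cartesian closed~\cite{kock}, but its slices need not be.
  For the monad $X\mapsto X^2$ on $\Set$, the free algebra $2\times 2$ is the coproduct of two copies of $1$, and both injections pull back to the empty algebra along the point $(0,1)$.
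  The results we use from~\cite{shulman} do not depend on that statement.
\end{remark}

\section{Monads with left adjoints}\label{sec:adjoints}

Recall that if a monad $T$ has a left adjoint $G$, then $G$ is a comonad.
Moreover, the adjunction identifies the Kleisli category of $T$ with the co-Kleisli category of $G$, compatibly with the functors from the base category.

\subsection{Localizations of geometric monads}

\begin{lemma}\label{lem:lock}
  A monad on a topos that has a cartesian left adjoint is geometric.
\end{lemma}
\begin{proof}
  Let $G\dashv T$ on $\E$, and let $\F$ be the category of $G$-coalgebras, which is a topos~\cite[A4.2.1]{elephant}.
  Let $f^*:\E\to\F$ be the \emph{cofree} coalgebra functor.
  It is a right adjoint, hence cartesian.

  The presheaf $\F(f^*-,f^*X)\cong\E(G-,X)$ is represented by $TX$.
  Every coalgebra $D$ is an equalizer of cofree ones, so $\F(f^*-,D)$ is an equalizer of representables, and hence is representable.
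  Thus $f^*$ has a right adjoint $f_*$.
  The Kleisli category of $f_*f^*$ is the full image of $f^*$, which is the co-Kleisli category of $G$, and therefore the Kleisli category of $T$.
  These identifications commute with the functors from $\E$, so the two monads are isomorphic.
\end{proof}

\begin{theorem}\label{thm:local}
  Let $\E$ be a topos with countable limits, and $T$ a monad that preserves them.
  Then $\E$ is a subtopos of a topos $\widehat\E$, with reflector $\refl:\widehat\E\to\E$, on which there is a geometric monad $\widehat T$ such that $\refl\widehat T\cong T\refl$ compatibly with units and multiplications.
\end{theorem}
\begin{proof}
  We can regard $T$ as a 2-functor on the free 2-category containing a monad, which is countable.
  Apply Theorem~\ref{thm:codex} with $\kappa=\omega_1$.
  The resulting monad $\widehat T$ has a cartesian left adjoint, so it is geometric by Lemma~\ref{lem:lock}.
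  The isomorphism and its compatibilities are the pseudonaturality of $\refl$.
\end{proof}

\subsection{A monad that does not embed in a geometric one}

We now show that the enlargement in Theorem~\ref{thm:local} is necessary, even when $T$ already has a left adjoint.
The idea is that inverse image functors preserve torsion-freeness, whereas torsion-free comodules can satisfy equations that other comodules do not.
We arrange this with a computation in the style of a Massey product.

Let $A$ be the direct sum of cyclic groups with the following generators: $e$ of infinite order; $u,v$ of order~$4$; and $a,b,c,r,s,m$ of order~$2$.
Define a homomorphism $\overline\Delta$ on the torsion part by
\[
  \overline\Delta b=2\,u\otimes v,\qquad
  \overline\Delta r=a\otimes b,\qquad
  \overline\Delta s=b\otimes c,\qquad
  \overline\Delta m=a\otimes s+r\otimes c,
\]
and by zero on $u,v,a,c$.
This is well defined, since each right-hand side has order~$2$.

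It is also coassociative.
Both iterates vanish on $b$, and both send $m$ to $a\otimes b\otimes c$.
On $r$ and $s$, one iterate is zero, and the other is $2\,a\otimes u\otimes v$ or $2\,u\otimes v\otimes c$, which vanish because $a$ and $c$ have order~$2$.
Therefore $A$ is a coalgebra over $\ZZ$, with counit the coefficient of $e$, and with
\[ \Delta e=e\otimes e,\qquad \Delta x=e\otimes x+x\otimes e+\overline\Delta x\quad\text{for torsion }x. \]

Let $\E$ be the topos of presheaves on the category of finitely generated free abelian groups.
For any finitely generated abelian group $M$, let $h_M=\mathrm{Hom}(-,M)\in\E$.
The functor $h$ preserves finite limits, epimorphisms and reflexive coequalizers, since its components are finite powers of the underlying set.

Let $G:\E\to\E$ be the colimit-preserving functor with $Gh_P=h_{A\otimes P}$ for free $P$.
Every $M$ is a reflexive coequalizer of finitely generated free groups, and $A\otimes-$ preserves such coequalizers.
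Hence $Gh_M\cong h_{A\otimes M}$ naturally in $M$.
Thus the coalgebra structure of $A$ defines transformations $G\to1$ and $\delta:G\to GG$ on representables.
These extend uniquely to all of $\E$, and make $G$ a comonad.
Its right adjoint is a monad $T$.

\begin{theorem}\label{thm:noembed}
  The monad $T$ preserves all limits, but no monad morphism from $T$ to a geometric monad has monic components.
\end{theorem}
\begin{proof}
  The first claim holds because $T$ is a right adjoint.
  Let $f:\F\to\E$ be a geometric morphism and $\varphi:T\to f_*f^*$ a monad morphism.
  Then $\varphi$ extends $f^*$ to a functor on the Kleisli category of $T$, which is the co-Kleisli category of $G$.
  Let $t_J:f^*J\to f^*GJ$ be the image of the co-Kleisli map $1_{GJ}$.
  By functoriality:
  \begin{itemize}
  \item the image of any co-Kleisli map $x:GJ\to X$ is $f^*x\circ t_J$;
  \item $t$ is natural; and
  \item $t_{GJ}\circ t_J=f^*\delta_J\circ t_J$.
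  \end{itemize}

  Write $H(M)=f^*h_M$.
  This functor preserves finite limits and epimorphisms, so it is an exact functor into the abelian group objects of $\F$.
  In particular, if $B=H(\ZZ)$ then $H(\ZZ/n)=B/n$, and the injection $\iota:\ZZ/2\to\ZZ/4$ induces a monomorphism $H(\iota):B/2\to B/4$.
  From $t$ we obtain maps $t_M:H(M)\to H(A\otimes M)$.
  They are natural in $M$, and hence additive, and they satisfy
  \begin{equation}\label{eq:coassoc}
    t_A\circ t_\ZZ=H(\Delta)\circ t_\ZZ.
  \end{equation}

  For a generator $x$ of finite order $n$, let $p_x:A\to\ZZ/n$ be the corresponding coordinate.
  We write $x$ also for the operator $H(p_x\otimes M)\circ t_M:H(M)\to H(M/n)$.
  By naturality, these operators commute with the quotient maps $B\to B/4\to B/2$.
  Composing~\eqref{eq:coassoc} with $H(p_x\otimes p_{x'})$ gives
  \[ x\circ x'=H\big((p_x\otimes p_{x'})\circ\Delta\big)\circ t_\ZZ. \]
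  Reading off coefficients from $\overline\Delta$, we obtain the following equations between maps out of $B$:
  \[
    v\circ c=0,\qquad a\circ u=0,\qquad u\circ v=H(\iota)\circ b,\qquad b\circ c=s,\qquad a\circ s=m.
  \]
  The third takes values in $B/4$, and the others in $B/2$.

  We now argue internally to $\F$.
  Given $\xi\in B$, choose $\xi_1\in B$ representing $c(\xi)\in B/2$.
  Then $v(\xi_1)\in B/4$ reduces to $v(c(\xi))=0$ in $B/2$, so it is represented by $2\xi_2$ for some $\xi_2\in B$.
  Thus
  \[ H(\iota)\big(b(\xi_1)\big)=u(v(\xi_1))=2\,u(\xi_2)=H(\iota)\big(u(\xi_2)\bmod 2\big). \]
  Since $H(\iota)$ is monic, $b(\xi_1)=u(\xi_2)\bmod2$.
  Therefore
  \[ m(\xi)=a(b(c(\xi)))=a(b(\xi_1))=a(u(\xi_2))=0. \]

  We have shown that $H(p_m)\circ t_\ZZ=H(0)\circ t_\ZZ$.
  But $p_m$ and $0$ induce distinct maps $Gh_\ZZ=h_A\to h_{\ZZ/2}$.
  So there are two distinct maps $h_\ZZ\to Th_{\ZZ/2}$ that have the same composite with $\varphi$.
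\end{proof}

In particular, $T$ is not geometric.
Thus the word ``cartesian'' cannot be dropped from Lemma~\ref{lem:lock}, and geometricity does not descend along the reflector of Theorem~\ref{thm:local}.

\section{Conclusion and future work}

We have shown that cartesian monads on toposes can fail to be geometric in two different ways.
A monad can embed in a geometric one and still ask for a point at infinity that no topos over the base can supply; this occurs on some slice of every non-Boolean topos with a natural numbers object.
Alternatively, it can distinguish elements that every geometric monad under it identifies, even though it preserves all limits.
For monads preserving countable limits, the co-dextrification removes both obstructions at the cost of enlarging the base.

This answers the original question, but we have not determined all the toposes on which every cartesian monad is geometric.
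Some remaining questions are these.
\begin{enumerate}
\item Is there a non-Boolean topos with a natural numbers object on which every cartesian monad is geometric?
  We do not know whether simplicial sets are an example, although by Theorem~\ref{thm:converse} some of their slices are not.
\item What happens without a natural numbers object, for instance for presheaves of finite sets on a finite category?
\item Can geometric monads be characterized among cartesian ones by exactness conditions in the base?
  Such conditions would have to exclude the monads of both Theorem~\ref{thm:main} and Theorem~\ref{thm:noembed}.
\item Does Johnstone's theorem have an $(\infty,1)$-categorical analogue?
  That is, is every accessible left exact monad on $\infty$-groupoids induced by an $(\infty,1)$-topos?
\end{enumerate}

\end{document}
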